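\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Br}{\operatorname{Bar}}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\newcommand{\Con}{\mathsf{B}}

\begin{document}
\title[Derived invariance of the Tamarkin--Tsygan calculus]{A short proof of
the derived invariance of the Tamarkin--Tsygan calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Armenta--Keller's theorem that derived
equivalences preserve the Tamarkin--Tsygan calculus. It treats all the
operations at once and applies to dg categories over any commutative ring.
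\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ground ring $k$, over which all unadorned tensor products
are taken. If $A$ is a $k$-algebra whose underlying module is projective,
then its Hochschild cohomology carries the cup product and the Gerstenhaber
bracket
\[
\cup: HH^p(A)\ten HH^q(A)\to HH^{p+q}(A),\qquad
[-,-]: HH^p(A)\ten HH^q(A)\to HH^{p+q-1}(A),
\]
and its Hochschild homology carries the cap product and Connes' differential
\[
\cap: HH_n(A)\ten HH^p(A)\to HH_{n-p}(A),\qquad
\Con: HH_n(A)\to HH_{n+1}(A).
\]
These data form the \emph{differential calculus}, or \emph{Tamarkin--Tsygan
calculus}, of $A$ \cite{GDT,TT}. An isomorphism of calculi is a pair of graded
isomorphisms, one in cohomology and one in homology, which respects the four
operations.

Derived invariance was established one operation at a time: for the cup
product in \cite{Happel,Rickard}, for the bracket in
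\cite{Keller03,Keller04}, and for the cap product in \cite{AK17}.
Armenta and Keller \cite{AK19} obtained it for the whole calculus. They treated
$\Con$ using the functoriality of the mixed complex in bimodules
\cite{Keller98}, and showed that the resulting map in homology agrees with
that of \cite{AK17}. Iwanari \cite{Iwanari} later constructed a Morita
invariant operadic refinement by $\infty$-categorical methods.

The proof below uses none of these invariance theorems. We embed the two
algebras in one dg category and, for each of them, consider the Hochschild
cochains of that category which preserve it. On such cochains, compatibility
with the four operations can be read off from their definitions. It then
remains to see that certain maps of complexes are quasi-isomorphisms, which
is done with the bar resolution.

The closest earlier argument is due to F\'elix, Menichi and Thomas
\cite[3.4]{FMT}. They prove that a quasi-isomorphism of dg algebras preserves
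the bracket by factoring it into a split injection and a split surjection and
choosing strictly compatible cocycles. Restriction of cochains to full
subcategories is used by Keller in \cite{Keller03}, and the category $E_0$ of
section~\ref{s:inv} is the many-object form of the algebra
$\End_B(B\oplus X)$ of \cite{Keller98}. Our contribution is to combine these
ideas: once a contractible factor is added to $E_0$, a single argument covers
both algebras and all the operations.

\section{The stabilizer complex}\label{s:stab}

We work with small dg categories and right dg modules; an algebra is a
dg category with one object. A dg module $P$ is \emph{h-projective} if
$\Hom(P,?)$ preserves acyclicity. We use the following standard facts
\cite{Keller94}. The derived category $D(A)$ is equivalent to the homotopy
category of h-projective modules. In particular, h-projective resolutions
exist, and quasi-isomorphisms between h-projective modules are homotopy
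equivalences. Tensoring with an h-projective module preserves
quasi-isomorphisms. The compact objects of $D(A)$ form the thick subcategory
generated by the representable modules.

Call $A$ \emph{$k$-projective} if its morphism complexes are h-projective
over $k$. This includes algebras projective over $k$ and dg categories
cofibrant over $k$. For such an $A$, the bar resolution $\Br(A)\to A$ has
\[
\Br(A)(x,y)=\bigoplus_{n\geq 0}\ \bigoplus_{a_0,\dots,a_n}
A(a_0,y)\ten A(a_1,a_0)[1]\ten\dots\ten A(a_n,a_{n-1})[1]\ten A(x,a_n).
\]
It is an h-projective bimodule, because the filtration by $n$ splits as a
filtration of graded bimodules and has h-projective subquotients. The
Hochschild complexes of a bimodule $M$ are
\[
C_\bullet(A,M)=M\ten_{A^e}\Br(A),\qquad
C^\bullet(A,M)=\Hom_{A^e}(\Br(A),M),
\]
and we omit $M$ when $M=A$. The operations of the calculus are induced by
\begin{align*}
(f\cup g)(u_1,\dots,u_n)&=\textstyle\sum\pm\,
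   f(u_1,\dots,u_p)\,g(u_{p+1},\dots,u_n),\\
(f\circ g)(u_1,\dots,u_n)&=\textstyle\sum\pm\,
   f(u_1,\dots,u_p,g(u_{p+1},\dots,u_q),u_{q+1},\dots,u_n),\\
(u_0,\dots,u_n)\cap f&=\textstyle\sum\pm\,
   (u_0f(u_1,\dots,u_p),u_{p+1},\dots,u_n),
\end{align*}
together with $[f,g]=f\circ g\pm g\circ f$ and $\Con=(1-t)sN$. Here $t$ is
the signed cyclic permutation, $N$ is the associated norm, and $s$ inserts an
identity in front of a chain. All signs depend only on degrees and positions.

Let $A\subset E$ be a dg subcategory, not necessarily full, where $A$ and $E$
are $k$-projective. We say that $A$ is a \emph{split Morita subcategory} if
\begin{itemize}
\item[(a)] $A(a,a')\to E(a,a')$ is a quasi-isomorphism for all $a,a'\in A$;
\item[(b)] every representable $E$-module lies in the thick subcategory of
$D(E)$ generated by the $E(?,a)$, $a\in A$;
\item[(c)] $A(a,a')$ is a direct summand of $E(a,a')$ as a graded $k$-module
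for all $a,a'\in A$.
\end{itemize}
Define the \emph{stabilizer} $S\subset C^\bullet(E)$ of $A$ to consist of the
cochains $f$ such that $f(u_1,\dots,u_n)$ lies in $A$ whenever
$u_1,\dots,u_n$ do. For $n=0$ this means that $f$ assigns to each $a\in A$ an
element of $A(a,a)$. Equivalently, $S$ is the subcomplex defined by the
cartesian square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
S \ar[r]^-{j} \ar[d]_-{r} & C^\bullet(E) \ar[d]^-{\rho}\\
C^\bullet(A) \ar[r] & C^\bullet(A,E),}}
\end{equation}
whose horizontal maps are inclusions and whose vertical maps are
restrictions. Write $i:C_\bullet(A)\to C_\bullet(E)$ for the map induced by
the inclusion.

\begin{theo}\label{thm:qis}
If $A$ is a split Morita subcategory of $E$, then $i$, $j$ and $r$ are
quasi-isomorphisms.
\end{theo}

\begin{cor}\label{cor:calc}
In this situation, $H(j)H(r)^{-1}$ and $H(i)$ form an isomorphism from the
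calculus of $A$ to that of $E$.
\end{cor}

\begin{proof}[Proof of the Corollary]
Take $f,g\in S$ and evaluate the formulas above on morphisms of $A$. Every
value of $f$ or $g$ that occurs is again a morphism of $A$. Hence $S$ is
closed under $\cup$ and $\circ$, both $j$ and $r$ preserve these operations,
and
\[
i(z\cap r(f))=i(z)\cap j(f)\qquad\text{for } z\in C_\bullet(A).
\]
Moreover $i\,\Con=\Con\, i$, since $i$ commutes with $t$ and $s$. Now pass to
homology, where $i$, $j$ and $r$ are invertible by the Theorem.
\end{proof}

\begin{proof}[Proof of the Theorem]
We begin with the usual argument for Morita invariance. For an $E$-module $M$,
consider the multiplication map
\[
\varepsilon_M: M\ten_A\Br(A)\ten_A E\longrightarrow M .
\]
Its source only depends on the restriction of $M$ to $A$. It preserves
quasi-isomorphisms of such restrictions, because on each layer of the bar
filtration the values of $M$ are tensored with h-projective complexes. It also
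commutes with shifts and cones. So the $M$ for which $\varepsilon_M$ is a
quasi-isomorphism form a thick subcategory of $D(E)$. This subcategory
contains $E(?,a)$ for $a\in A$. Indeed, by (a) we may replace $E(?,a)$ by
$A(?,a)$ in the source. At an object $x$ we then obtain the bar resolution of
the left $A$-module $E(x,?)$, evaluated at $a$.

By (b), the map $\varepsilon_M$ is therefore a quasi-isomorphism for every
representable $M$. In other words, the h-projective $E$-bimodule
\[
P_A=E\ten_A\Br(A)\ten_A E
\]
is a resolution of $E$. Thus the canonical map of resolutions
$P_A\to\Br(E)$ is a homotopy equivalence. Applying $E\ten_{E^e}?$ and
$\Hom_{E^e}(?,E)$ to it shows that the second map in each of the rows
\begin{gather*}
C_\bullet(A)\longrightarrow C_\bullet(A,E)\longrightarrow C_\bullet(E),\\
C^\bullet(A)\longrightarrow C^\bullet(A,E)
   \overset{\rho}{\longleftarrow} C^\bullet(E)
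\end{gather*}
is a quasi-isomorphism. So is the first map in each row, by (a) and because
$\Br(A)$ is h-projective. This settles the claim for $i$.

By (c), a multilinear map defined on morphisms of $A$ extends by zero to
morphisms of $E$. Hence $\rho$ is surjective, and so its kernel is acyclic.
As \eqref{eq:square} is cartesian, $r$ is surjective with the same kernel,
hence a quasi-isomorphism. Three sides of \eqref{eq:square} are now
quasi-isomorphisms, and therefore so is $j$.
\end{proof}

\section{Derived invariance}\label{s:inv}

Suppose that $A$ and $B$ are $k$-projective and derived equivalent, so that
$?\lten_A X:D(A)\to D(B)$ is an equivalence for some dg $A$-$B$-bimodule $X$.
For dg categories this is the definition. For algebras projective over $k$,
Rickard's theorem provides such an $X$ whenever there is a $k$-linear triangle
equivalence $D(A)\to D(B)$, see \cite{Rickard,Keller94}. We will realize $A$
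and $B$ as split Morita subcategories of the same dg category.

Choose $X$ h-projective and define $B$-modules
\[
M_a=X(?,a)\quad(a\in A),\qquad M_b=B(?,b)\quad (b\in B).
\]
They are h-projective. For $M_a$, this holds because evaluation at $a$ has the
right adjoint $L\mapsto\Hom_k(A(?,a),L)$, which preserves acyclicity. The
equivalence sends $A(?,a)$ to $M_a$, is fully faithful and identifies the
compact objects on both sides. Consequently
\begin{itemize}
\item[(i)] the action maps $A(a,a')\to\Hom_B(M_a,M_{a'})$ are
quasi-isomorphisms;
\item[(ii)] the families $(M_a)_{a\in A}$ and $(M_b)_{b\in B}$ generate the
same thick subcategory of $D(B)$.
\end{itemize}

Let $E_0$ be the dg category whose set of objects is the disjoint union of
those of $A$ and $B$, with $E_0(x,y)=\Hom_B(M_x,M_y)$. By (ii), each $M_x$ is
built from representables by shifts, cones and summands in the homotopy
category. So $E_0(x,y)$ is built in the same way from morphism complexes of
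$B$, and $E_0$ is $k$-projective.

The action of $A$ on $X$ gives a dg functor $A\to E_0$, which need not be
injective on morphisms. To make it split injective, we use the contractible dg
algebra
\[
K=k[\eta]/(\eta^2),\qquad |\eta|=-1,\qquad d\eta=1.
\]
Let $E$ have the same objects as $E_0$, with morphism complexes
\[
E(x,y)=E_0(x,y)\oplus\bigl(K\ten A(x,y)\bigr)
\]
and componentwise composition, where $A(x,y)=0$ if $x$ or $y$ belongs to $B$.
The added summands are contractible. Hence $E$ is $k$-projective and the
projection $E\to E_0$ is a quasi-isomorphism on morphism complexes.

By Yoneda's lemma, $B$ is a full subcategory of $E$, so it satisfies (a) and
(c). Embed $A$ in $E$ by $u\mapsto(X(?,u),1\ten u)$. Then (a) follows from
(i), and the coefficient of $1\in K$ provides the retraction required in (c).
For (b), consider the triangle functor
\[
D(B)\longrightarrow D(E),\qquad L\longmapsto\bigl(x\mapsto\Hom_B(M_x,L)\bigr),
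\]
where $E$ acts through $E_0$. It sends $M_y$ to $E_0(?,y)$, which is
isomorphic to $E(?,y)$ in $D(E)$. So (ii) implies (b), both for $A$ and for
$B$.

Corollary~\ref{cor:calc} now identifies the calculi of $A$ and $B$ with that
of $E$. In homology, the identification comes from the quasi-isomorphisms of
mixed complexes
\[
C_\bullet(A)\overset{i_A}{\longrightarrow}C_\bullet(E)
\overset{i_B}{\longleftarrow}C_\bullet(B),
\]
so it extends to the ISB-sequences. We have proved

\begin{theo}\label{thm:main}
Let $A$ and $B$ be algebras projective over $k$ or, more generally,
$k$-projective small dg categories. If they are derived equivalent, then their
Tamarkin--Tsygan calculi are isomorphic, by an isomorphism whose homological
part extends to their ISB-sequences.
\end{theo}

The two remarks below are not needed for the theorem. They show that our
isomorphisms are the ones considered in \cite{AK19}. In both, $A$ and $B$ are
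dg algebras. Thus $E$ has two objects $a$ and $b$, with $E(b,a)=X$ and
$E(a,b)=X^\vee=\Hom_B(X,B)$.

\begin{rem}
Let $f\in HH^n(A)$ and $g\in HH^n(B)$ correspond to the same class
$\theta:E\to E[n]$ in $D(E^e)$. Evaluating $\theta$ at $(b,a)$ gives a
morphism $X\to X[n]$ in $D(A^{op}\ten B)$. The resolution $\Br(E)(b,a)$ of $X$
contains the resolutions $\Br(A)\ten_AX$ and $X\ten_B\Br(B)$. Represent
$\theta$ in the stabilizer of $A$ and restrict to the first one: the result is
$f\ten 1_X$. Doing the same for $B$ gives $1_X\ten g$. Hence
$f\ten1_X=1_X\ten g$, which is the relation that characterizes the usual
isomorphism $HH^\bullet(A)\to HH^\bullet(B)$.
\end{rem}

\begin{rem}
Assume only that the h-projective bimodule $X$ is compact over $B$. The
construction of $E$ still applies and $B$ is still a split Morita subcategory,
so $i_B^{-1}i_A$ is defined in $D(k)$. We claim that it equals both of the maps
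$\varphi(X)$ and $\psi(X)$ of \cite{AK19}.

By definition $\varphi(X)=\beta^{-1}\alpha$, where $\alpha$ and $\beta$ are
the maps from $C_\bullet(A)$ and $C_\bullet(B)$ to
$C_\bullet(\End_B(B\oplus X))$ induced by the left actions. Viewing morphisms
of $E_0$ as matrices gives a chain map $\pi$ from $C_\bullet(E)$ to this
complex with $\alpha=\pi i_A$ and $\beta=\pi i_B$. Hence
$\varphi(X)=i_B^{-1}i_A$.

The map $\psi(X)$ is the coevaluation $A\to X\lten_BX^\vee$, followed by a
cyclic rotation and the evaluation $X^\vee\lten_AX\to B$. To express it in
terms of $E$, put $Q=P_B\ten_EP_A$, and let $p_A:Q\to P_A$ and $p_B:Q\to P_B$
be induced by the augmentations of $P_B$ and $P_A$ respectively. Then
\[
E\ten_{E^e}Q=C_\bullet(A,X\ten_B\Br(B)\ten_BX^\vee)
\cong C_\bullet(B,X^\vee\ten_A\Br(A)\ten_AX),
\]
the isomorphism being the rotation. On coefficients, $p_A$ induces the
canonical quasi-isomorphism $X\lten_BX^\vee\to\End_B(X)\simeq E(a,a)$, and
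$p_B$ induces the evaluation. So $\psi(X)$ is the zigzag
\[
C_\bullet(A)\longrightarrow C_\bullet(A,E)
\overset{p_A}{\longleftarrow}E\ten_{E^e}Q
\overset{p_B}{\longrightarrow}C_\bullet(B).
\]
The composites $Q\to P_A\to\Br(E)$ and $Q\to P_B\to\Br(E)$ lift the same map
$Q\to E$. They are homotopic because $Q$ is h-projective. Applying
$E\ten_{E^e}?$ yields $i_B\psi(X)=i_A$, which proves the claim. Since $\varphi$
is functorial in such bimodules \cite[Theorem~2.4]{Keller98}, this also
recovers \cite[Theorem~2.1]{AK19}.
\end{rem}

\end{document}
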